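\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\eps{{\varepsilon}}
\def\Norm{{\rm Norm}}
\def\rme{{\rm e}}

\begin{document}

\title[Powers of real algebraic numbers modulo one]
{Powers of real algebraic numbers modulo one: an elementary effective bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bugeaud has sharpened, in an effective way, the Liouville bound for the
distance from $\alpha^n$ to $\Z$, where $\alpha>1$ is algebraic. We give a
short, self-contained proof of his theorem, which does not appeal to the
theory of linear forms in logarithms.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\|x\|$ stands for the distance from the real number $x$ to $\Z$.
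We ask how small $\|\alpha^n\|$ can be when $\alpha>1$ is algebraic. It decays
exponentially if $\alpha$ is a Pisot number, that is, an algebraic integer whose
other conjugates all have modulus less than $1$. A converse was obtained by
Mahler \cite{Mah57} for rational $\alpha$, and by Corvaja and Zannier
\cite{CZ04} in general.

\begin{theorem}\label{CZ}
If no power of the real algebraic number $\alpha>1$ is a Pisot number, then,
for each $\eps>0$, we have $\|\alpha^n\|>\alpha^{-\eps n}$ for all large $n$.
\end{theorem}

The proof does not tell how large $n$ must be. Liouville's argument gives a far
weaker bound, but an explicit one. Let $\alpha_1=\alpha,\alpha_2,\ldots,\alpha_d$
be the roots of the minimal polynomial of $\alpha$ over $\Z$, let $a_d>0$ be its
leading coefficient, and let $A_n$ be an integer nearest to $\alpha^n$. Write
$$
C(\alpha)=a_d\prod_{i=2}^d\max\{|\alpha_i|,\alpha\},\qquad
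\Delta_n=a_d^n\prod_{i=1}^d(\alpha_i^n-A_n).
$$
The next statement is the Liouville bound of \cite{MaSz67,Bu22}, with the factor
$|\Delta_n|$ retained.

\begin{lemma}\label{Liouv}
If $n\ge1$ and $\alpha^n$ is not an integer, then $\Delta_n$ is a nonzero integer and
$$
\|\alpha^n\|\ge 3^{1-d}\,|\Delta_n|\,C(\alpha)^{-n}.
$$
\end{lemma}

An effective exponential gain over $C(\alpha)^{-n}$ is due to Baker and Coates
\cite{BaCo75} for rational $\alpha$, and to Bugeaud \cite{Bu22} in general.

\begin{theorem}\label{Bug}
Let $\alpha>1$ be a real algebraic number. Let $g$ be the least positive integer,
if there is one, for which $\alpha^g$ is an integer or a quadratic Pisot unit.
One can effectively compute $\tau>0$ and $n_0$, in terms of $\alpha$ alone, such that
\begin{equation}\label{goal}
\|\alpha^n\|\ge C(\alpha)^{-(1-\tau)n}
\end{equation}
for all $n>n_0$, the multiples of $g$ being left out when $g$ exists.
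\end{theorem}

(In the arXiv version of \cite{Bu22}, the set of multiples of $g$ is printed where
its complement is meant.) In this note we give a simple proof of Theorem
\ref{Bug}, in the following slightly stronger form.

\begin{theorem}\label{Main}
Let $\alpha>1$ be a real algebraic number which is not a quadratic Pisot unit.
One can effectively compute $\tau>0$ and $n_0$, in terms of $\alpha$ alone, such
that \eqref{goal} holds whenever $n>n_0$ and $\alpha^n$ is not an integer.
\end{theorem}

Neither restriction can be dropped, since a quadratic Pisot unit satisfies
$\|\alpha^n\|=\alpha^{-n}=C(\alpha)^{-n}$ for $n\ge2$. To recover Theorem
\ref{Bug}, we check that $g$ divides $n$ in both excluded situations. If $\alpha$
is a quadratic Pisot unit, then $g=1$. If $\alpha^n\in\Z$, then $\alpha$ is an
algebraic integer and not a unit, so $\alpha^g\in\Z$; hence
$\alpha^{\gcd(g,n)}\in\Z$ and $g$ divides $n$.

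The proof in \cite{Bu22} rests on lower bounds for linear forms in complex and in
$p$-adic logarithms. It separates numerous cases by means of a theorem of Boyd
\cite{Boyd94}, and refers some of them to \cite{BaCo75}, to \cite{BeBu12}, and to
effective irrationality measures for roots of integers. We use none of these
results. Our tools are the basic properties of heights, Dirichlet's $S$-unit
theorem, and the box principle, once directly and once through Siegel's lemma.

There are two simplifications. The first is that every $\alpha$ is handled by one
application of one inequality, Lemma \ref{Gm} below. From \cite{Bu22} we keep the
plan of bounding $|\Delta_n|$ from below after extracting an $S$-unit, and the
numbers $x$ in our Cases 1 and 3 correspond to the quantities $\Lambda_n$ and
$\Lambda'_n$ of that paper.

The second and main one is a short proof of Lemma \ref{Gm}, which is the same at
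all places. The lemma itself is due to Baker \cite{Ba73} for infinite places and to
Yu \cite{Yu90} for finite ones. Later proofs go through the equivariant
Thue--Siegel method \cite{Bo93,BoCo97,BoCo03}, estimates for two logarithms
\cite{BiBu00}, or arithmetic holonomy bounds \cite{CDT25}; see
\cite[Section 1]{CDT25} for the history. We borrow several ideas. The reduction to
two numbers by the box principle comes from Stark \cite{St73} and Bombieri
\cite{Bo93}. The auxiliary function is of Gelfond's type, with binomial
coefficients as in Feldman's work \cite{Fe71}. The Wronskian goes back to Thue and
Siegel, and was applied to this question by Bombieri and Cohen \cite{BoCo03}. It is
also well known that numbers close to $1$ give better estimates; see Shorey
\cite{Sh74}. What shortens the argument here is that the box principle is made to
deliver a number $\eta$ very close to $1$. A polynomial over $\Z$, constructed at
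the point $1$, then has to be extrapolated to the single point $\eta$ only. We make
no attempt to obtain a good value of $\tau$.

\section{Proofs}

\begin{proof}[Proof of Lemma \ref{Liouv}]
The number $\Delta_n$ is the resultant of the minimal polynomial of $\alpha$ and
$X^n-A_n$. It is thus an integer, nonzero because $\alpha^n\ne A_n$. As
$1\le A_n\le2\alpha^n$, we have
$|\alpha_i^n-A_n|\le3\max\{|\alpha_i|,\alpha\}^n$ for $i\ge2$, and the bound follows.
\end{proof}

Let $K$ be a number field of degree $D$. For a place $v$ of $K$, we normalize
$|\cdot|_v$ so that it extends the ordinary or a $p$-adic absolute value of $\Q$.
We write $h$ for the absolute logarithmic Weil height, and $L(P)$ for the sum of the
moduli of the coefficients of a polynomial $P\in\Z[X,Y]$. For $y,z\in K^*$ and
$m\in\Z$, the definition of $h$ and the product formula give
$h(y^m)=|m|h(y)$, as well as
\begin{gather}
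\bigl|\log|y|_v\bigr|\le D\,h(y),\label{h1}\\
h(P(y,z))\le\log L(P)+h(y)\deg_XP+h(z)\deg_YP\qquad(P\ne0).\label{h2}
\end{gather}
Siegel's lemma \cite[Lemma 2.9.1]{BoGu06} states that $m$ homogeneous linear
equations in $m'>m$ unknowns, with integer coefficients of modulus at most $E\ge1$,
have a nonzero integer solution with entries of modulus at most
$(m'E)^{m/(m'-m)}$.

\begin{lemma}\label{Two}
Let $v$ be a place of $K$. Let $\lambda\ge5$, $R$, $T$ be positive integers and put
$\rho=\lambda^{-80D}$. If $x,\eta\in K^*$ satisfy
$$
x\ne1,\qquad|\eta-1|_v\le\rho,\qquad h(\eta)\le T,\qquad h(x\eta^{\lambda R})\le R,
$$
then $|x-1|_v>\rho^{RT}$.
\end{lemma}

\begin{proof}
If $\eta=1$, then $h(x-1)\le R+\log2$, and \eqref{h1} suffices. So let $\eta\ne1$.
Put $N=RT$ and $r=\lambda R$, and suppose that $|x-1|_v\le\rho^N$.

\smallskip
\emph{A zero at $1$.} For integers $p_{ij}$ to be chosen, and for $k\ge0$, set
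$$
P_k(X,Y)=\sum_{0\le i<5R}\ \sum_{0\le j<T}p_{ij}\binom{i+rj}{k}X^iY^j.
$$
The polynomials $F(X)=P_0(X,X^r)$ and $G(X)=P_0(X,xX^r)$ satisfy
$$
X^kF^{(k)}(X)/k!=P_k(X,X^r),\qquad X^kG^{(k)}(X)/k!=P_k(X,xX^r).
$$
Since $i+rj<\lambda N$, the binomial theorem gives
$$
\binom{i+rj}{k}\le\lambda^k(1+1/\lambda)^{\lambda N}\le\lambda^{N+k}.
$$
By Siegel's lemma, the $4N$ equations $P_k(1,1)=0$, $0\le k<4N$, in the $5N$
unknowns $p_{ij}$ have a nonzero solution with $|p_{ij}|\le(5N\lambda^{5N})^4$. With
this choice, $F$ vanishes to order at least $4N$ at $1$ and, as $5N\le\lambda^N$,
$$
L(P_k)\le\lambda^{26N+k},\quad\hbox{for $k\ge0$.}
$$

\smallskip
\emph{A zero at $\eta$.} Let $0\le k<3N$. The Taylor expansion of $F$ at $1$ yields
$$
P_k(\eta,\eta^r)=\sum_{m\ge4N}\binom mk\eta^k\,P_m(1,1)\,(\eta-1)^{m-k}.
$$
Here $\binom mk|\eta|_v^k\le\binom mk2^k\le3^m\le\lambda^m$, so that
$$
|P_k(\eta,\eta^r)|_v\le\sum_{m\ge4N}\lambda^{26N+2m}\rho^{m-3N}
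\le2\lambda^{34N}\rho^N.
$$
For $i<5R$ and $j<T$, we have $|\eta|_v^{i+rj}\le(1+\rho)^{\lambda N}\le2^N$ and
$|x^j-1|_v\le2^j|x-1|_v\le2^N\rho^N$. Hence
$$
|P_k(\eta,x\eta^r)-P_k(\eta,\eta^r)|_v\le L(P_k)\,4^N\rho^N\le\lambda^{30N}\rho^N.
$$
The number $z=P_k(\eta,x\eta^r)$ therefore satisfies
$|z|_v\le\lambda^{35N}\rho^N\le\lambda^{-45DN}$. If it were nonzero, \eqref{h2}
would give
$$
h(z)\le29N\log\lambda+5RT+TR\le35N\log\lambda,
$$
contrary to \eqref{h1}. Thus $z=0$, and $G$ vanishes to order at least $3N$ at $\eta$.

\smallskip
\emph{Counting zeros.} Put $F_j=\sum_ip_{ij}X^{i+rj}$, so that $F=\sum_jF_j$ and
$G=\sum_jx^jF_j$. Let $J$ be the set of $j$ with $F_j\ne0$. Its cardinality $t$
satisfies $1\le t\le T\le N$. Consider the Wronskian
$$
W=\det\Bigl(\Bigl(X\frac{{\rm d}}{{\rm d}X}\Bigr)^kF_j\Bigr)_{0\le k<t,\ j\in J}.
$$
As $r\ge5R$, the $F_j$ with $j\in J$ have distinct degrees. So $W\ne0$: its leading
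coefficient is the product of theirs and of the Vandermonde determinant of their
degrees. Taking the factor $X^{rj}$ out of column $j$, we see that $W$ is a power of
$X$ times a polynomial of degree less than $5Rt\le5N$.

On the other hand, replacing one of these $F_j$ by $F$, or by $G$, only multiplies
$W$ by a nonzero constant. Hence $W$ vanishes to order at least $4N-t\ge3N$ at $1$,
and to order at least $3N-t\ge2N$ at $\eta$. Since $\eta\ne0,1$, this is a
contradiction.
\end{proof}

The box principle now takes us from one number $\eta$ to any number of generators.

\begin{lemma}\label{Gm}
Let $v$ be a place of $K$, let $\xi_1,\ldots,\xi_s\in K^*$, and let $\eps>0$. From
these data one can effectively compute $\kappa>0$ and $B_0$ with the following
property. If $B\ge B_0$ and
$$
x=\gamma\,\xi_1^{b_1}\cdots\xi_s^{b_s}\ne1,
$$
where $\gamma\in K^*$ has height at most $\kappa B$ and the integers $b_i$ have
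modulus at most $B$, then $|x-1|_v>\rme^{-\eps B}$.
\end{lemma}

\begin{proof}
Fix a positive integer $H\ge h(\xi_1)+\cdots+h(\xi_s)$, then an integer
$\lambda\ge5$ with $160DH\log\lambda\le\eps\lambda$, and put $\rho=\lambda^{-80D}$.
The annulus
$$
U=\{z\in K_v:\rme^{-3DH}\le|z|_v\le\rme^{3DH}\}
$$
in the completion $K_v$ is compact. Cut it into finitely many sets of diameter at most
$\rho\,\rme^{-3DH}$, and cut $[0,1)^s$ into cubes of side $1/(3H\lambda)$. This
divides $[0,1)^s\times U$ into an effectively computable number $M$ of boxes. We take
$$
\kappa=1/(3\lambda M),\qquad B_0=3H\lambda^2M^2.
$$

Let $B$ and $x$ be as in the statement. As $\eps B\ge1$, we may assume that
$|x-1|_v\le1/2$. For $t=0,1,\ldots,M$, put
$\theta_t=\prod_i\xi_i^{\lfloor tb_i/B\rfloor}$. With $\{\cdot\}$ denoting the
fractional part, we have
$$
\log|\theta_t|_v=\frac tB\log|x/\gamma|_v-\sum_i\{tb_i/B\}\log|\xi_i|_v.
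$$
By \eqref{h1}, this is at most $(M/B)(\log2+D\kappa B)+DH\le3DH$ in modulus, so
$\theta_t\in U$. Two of the $M+1$ points
$(\{tb_1/B\},\ldots,\{tb_s/B\},\theta_t)$, with indices $t<t'$ say, lie in the same
box. Put $q=t'-t\le M$ and $m_i=\lfloor t'b_i/B\rfloor-\lfloor tb_i/B\rfloor$. Then
$$
\Bigl|\frac{qb_i}B-m_i\Bigr|\le\frac1{3H\lambda},\quad\hbox{whence}\quad|m_i|\le q,
$$
and the number $\eta=\theta_t/\theta_{t'}=\prod_i\xi_i^{-m_i}$ satisfies
$|\eta-1|_v\le\rho$.

Take $T=qH$ and $R=\lceil B/(\lambda q)\rceil$. Then $h(\eta)\le T$. Since
$|\lambda R-B/q|\le\lambda$ and $B\ge B_0$, we get
$$
|b_i-\lambda Rm_i|\le\frac B{3H\lambda q}+\lambda q\le\frac{2B}{3H\lambda q},
$$
and so
$$
h(x\eta^{\lambda R})=h\Bigl(\gamma\prod_i\xi_i^{b_i-\lambda Rm_i}\Bigr)
\le\kappa B+\frac{2B}{3\lambda q}\le\frac B{\lambda q}\le R.
$$
Lemma \ref{Two} applies. As $RT\le2HB/\lambda$, it gives
$|x-1|_v>\lambda^{-160DHB/\lambda}\ge\rme^{-\eps B}$.
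\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Take $K=\Q(\alpha_1,\ldots,\alpha_d)\subset\C$. The positive constants
$c_1,c_2,c_3$, those implied by $O$, and the meaning of `large' depend only on
$\alpha$, and do so effectively. Let $n$ be large, with $\delta=\alpha^n-A_n\ne0$.
Since $\alpha$ is not an integer, $C(\alpha)>1$, and it is enough to prove that
\begin{equation}\label{gain}
\|\alpha^n\|\ge\rme^{c_1n}\,C(\alpha)^{-n}.
\end{equation}

We first look for a conjugate $\beta$ of $\alpha$, a number $\omega\in K^*$ of height
at most $\log2$, and a place $v$ depending only on $\alpha$, such that
\begin{equation}\label{close}
x=\frac{\beta^n-A_n}{\omega\,\alpha^n}\quad\hbox{satisfies}\quad
0<|x-1|_v\le\rme^{-c_2n}.
\end{equation}

\smallskip
\emph{Case 1: $\alpha$ is not an algebraic integer, or has a conjugate of modulus
greater than $\alpha$.} There is then a finite place $v$ with $|\alpha|_v>1$, or an
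infinite place $v$ with $|\alpha|_v>\alpha$. Take $\beta=\alpha$ and $\omega=1$, so
that $x-1=-A_n/\alpha^n$. We have $0<|A_n|_v\le1$ if $v$ is finite, and
$0<|A_n|_v\le2\alpha^n$ otherwise. This gives \eqref{close}.

\smallskip
In the other two cases, $\alpha$ is an algebraic integer with no conjugate of modulus
greater than $\alpha$, and we take for $|\cdot|_v$ the ordinary modulus.

\smallskip
\emph{Case 2: all the conjugates have modulus $\alpha$.} Then
$\alpha^d=|\Norm(\alpha)|$ is rational, so $\beta^d=\alpha^d$ for each conjugate
$\beta$. The algebraic integer $\alpha^n$ is not in $\Z$, hence is irrational, and we
can choose $\beta$ so that the $d$-th root of unity $\zeta=(\beta/\alpha)^n$ differs
from $1$. With $\omega=\zeta-1$, we get $x-1=\delta/(\omega\alpha^n)$, and
\eqref{close} holds.

\smallskip
\emph{Case 3: some conjugate $\beta$ has modulus less than $\alpha$.} Fix such a
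$\beta$ and take $\omega=-1$. Then $x-1=-(\delta+\beta^n)/\alpha^n$, and
\eqref{close} holds unless $\delta=-\beta^n$. In that event we obtain \eqref{gain}
directly. Indeed, $\|\alpha^n\|=|\beta|^n$ and
$$
|\beta|\,C(\alpha)=|\beta|\,\alpha^{d-1}\ge|\Norm(\alpha)|\ge1,
$$
so we only need to rule out $|\beta|\,\alpha^{d-1}=1$. As $\beta^n=-\delta$ is real,
this equality would give $\beta^n=\pm\alpha^{-(d-1)n}$, hence
$h(\beta)=(d-1)h(\alpha)$. But $h(\beta)=h(\alpha)>0$. So we would have $d=2$ and
$|\alpha\beta|=1$, and $\alpha$ would be a quadratic Pisot unit.

\smallskip
It remains to deduce \eqref{gain} from \eqref{close}. Let $S$ consist of the infinite
places of $K$ and of those dividing $a_d$. For $y\in K^*$, put
$$
\ell(y)=\Bigl(\frac{[K_w:\Q_w]}D\log|y|_w\Bigr)_{w\in S},
$$
and let $\sigma(y)$ be the sum of the coordinates of $\ell(y)$. By the product
formula, $\sigma$ is nonnegative on nonzero $S$-integers. Now take $y=\beta^n-A_n$.
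Both $y$ and $\Delta_n/y$ are nonzero $S$-integers, so
$$
0\le\sigma(y)\le\sigma(\Delta_n)\le\log|\Delta_n|.
$$
By Dirichlet's theorem, there are effectively computable $S$-units
$\xi_1,\ldots,\xi_s$ whose images under $\ell$ form a basis of the space of real
vectors with coordinate sum zero (see \cite[Proposition 4.3.9]{EvGy15}). Write
$$
\ell(y)=\frac{\sigma(y)}{|S|}\,(1,\ldots,1)+\sum_{i=1}^su_i\,\ell(\xi_i),
$$
and put $b_i=\lfloor u_i\rfloor$. Since $h(y)=O(n)$, the coordinates of $\ell(y)$ are
$O(n)$, and so $|b_i|\le c_3n$ for some $c_3\ge1$. The number
$y'=y\prod_i\xi_i^{-b_i}$ is an $S$-integer, and each coordinate of $\ell(y')$ equals
$\sigma(y)/|S|+O(1)$. Thus $h(y')\le\sigma(y)+O(1)$. With $\gamma=y'/\omega$, we have
obtained
$$
x=\gamma\,\alpha^{-n}\xi_1^{b_1}\cdots\xi_s^{b_s},\qquad
h(\gamma)\le\log|\Delta_n|+O(1).
$$

Apply Lemma \ref{Gm} to the numbers $\alpha,\xi_1,\ldots,\xi_s$, with $\eps=c_2/c_3$
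and $B=c_3n$. Its conclusion is incompatible with \eqref{close}, so
$h(\gamma)>\kappa c_3n$. Therefore
$$
\log|\Delta_n|\ge\kappa c_3n-O(1),
$$
and Lemma \ref{Liouv} yields \eqref{gain}.
\end{proof}

\end{document}
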